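\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Kk}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\title{Global existence and blow-up of analytic solutions to an incompressible Lagrangian stochastic model in a periodic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
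We study the kinetic Fokker--Planck equation on the flat torus in which a pressure keeps the spatial density uniform. Bossy, Fontbona, Jabin and Jabir solved it for a short time, in dimension one, for small analytic data. We solve it in every dimension, with uniqueness, for data of any size that are analytic in position only, and we determine when the solutions are global. Let $\lambda$ be the radius of analyticity of the data, $a$ their velocity scale, $\sigma$ the noise and $\beta$ the friction. In dimension one, or when the friction acts towards rest, the answer depends on the single number $R=\sigma^2\lambda/a^3+\beta\lambda/a$. If $R$ is large, all solutions are global. If $R$ is small, some of them blow up at a time of order $\lambda/a$. When the friction acts towards the bulk velocity, the same blow-up occurs, and strong noise still makes all solutions global.
\end{abstract}
\centerline{{\bf Keywords} Lagrangian stochastic model; Incompressibility; Analytic solution; Regularization by noise; Blow-up.}
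\smallskip
\centerline{{\bf AMS 2020 Subject Classification} 35Q83, 35Q84, 35B44, 60H10.}
\tableofcontents

\section{Introduction}

Fix $d\geq1$, $\sigma,\beta\in\RR$ and $\alpha\in\{0,1\}$, and write $\TT^d=\RR^d/\ZZ^d$. This paper is concerned with the following Cauchy problem for a density $f(t,x,u)$ on $\TT^d\times\RR^d$ and a pressure $P(t,x)$ of zero mean:
\begin{subequations}\label{eq:CVFP}
\begin{align}
&\partial_tf+u\cdot\nabla_xf+\nabla_u\cdot\big((F-\beta u)f\big)=\frac{\sigma^2}{2}\Delta_uf,\qquad f|_{t=0}=f_0,\\
&F=-\nabla_xP+\alpha\beta V,\qquad V=\int_{\RR^d}uf\,du,\\
&\int_{\RR^d}f\,du=1 .
\end{align}
\end{subequations}
Its probabilistic counterpart is the incompressible Langevin equation
\begin{subequations}\label{eq:SDE}
\begin{align}
&dX_t=U_t\,dt,\qquad dU_t=-\nabla_xP(t,X_t)\,dt-\beta\big(U_t-\alpha\EE(U_t|X_t)\big)\,dt+\sigma\,dW_t,\\
&law(X_0,U_0)=f_0,\qquad law(X_t)=dx\ \text{ for all }t,
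\end{align}
\end{subequations}
a model case of Pope's description of turbulent flows by fluid particles \cite{Pope}. The friction pulls the velocity towards zero if $\alpha=0$, and towards the bulk velocity if $\alpha=1$. The constraint implies $\nabla_x\cdot V=0$ and $\Delta_xP=-\sum_{i,j}\partial_{x_ix_j}\int u_iu_jf\,du$. The force therefore has one derivative less than $f$, and this is the main difficulty.

Bossy, Fontbona, Jabin and Jabir \cite[Theorem 1.1]{BFJJ} used the norms of Jabin and Nouri \cite{JN} to construct a smooth solution of \eqref{eq:CVFP} for a short time. They assume that $d=1$, that $f_0$ is analytic in $(x,u)$, and that a weighted analytic norm of $f_0$ is small. More is known when $\sigma=\beta=0$, in which case \eqref{eq:CVFP} is the kinetic incompressible Euler equation. Local analytic solutions then exist in any dimension: see Grenier \cite{Gr} for a multiphase formulation, and Le Bou\"edec \cite{LB} for a general prescribed density. The equation is ill-posed in Sobolev spaces near unstable profiles \cite{HKN,Ba}. Bian and Grenier \cite{BG} solve it locally in Sobolev spaces for one-bump data in dimension one, and Han-Kwan and Rousset \cite{HKR} do so for the related Vlasov--Dirac--Benney equation under a Penrose condition. The closest global result that we know is due to Braukhoff \cite{Br}. It concerns analytic data near equilibrium for a Boltzmann--Dirac--Benney equation with a fast relaxation term. We know of no earlier theorem on global existence or on blow-up for \eqref{eq:CVFP} with $\sigma\neq0$.

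Our purpose is to find out how long analytic solutions live. Call a finite real measure $f_0$ \emph{admissible} if $\int(1+|u|^2)|f_0|<\infty$, its $x$-marginal is the Lebesgue measure, and its current $V_0$ is divergence free with mean $\bar V_0=0$. The last condition is only a choice of frame, since \eqref{eq:CVFP} is unchanged in the frame that moves with velocity $e^{-(1-\alpha)\beta t}\bar V_0$. For $k\in2\pi\ZZ^d$ and $\eta\in\RR^d$, let $\hat f_k(\eta)=\int e^{-ik\cdot x-i\eta\cdot u}f(dx,du)$. For $g\in C^2(\RR^d)$ and $v>0$, define the function
\[
|g|_v=|g|+v^{-1}|\nabla g|+v^{-2}|\nabla^2g|,\qquad\text{where }|\nabla^jg|=\sup_{|e|=1}|\partial_e^jg| .
\]
For $\lambda,a>0$, set
\begin{equation}\label{eq:norm}
\|\hat f\|_{\lambda,a}=\sum_ke^{\lambda|k|}\sup_\eta e^{-a|\eta|}\,|\hat f_k|_a(\eta),\qquad
\Dd(\lambda,a)=\{f_0\text{ admissible}:\ \|\hat f_0\|_{\lambda,a}\leq2\}.
\end{equation}
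The bound $2$ is not a smallness condition: every admissible datum with a finite norm belongs to $\Dd(\lambda,a)$ once $a$ is large enough. No regularity in $u$ is required. These classes contain the data of \cite{BFJJ}, whatever their size, and also the monokinetic data $U_0=w(X_0)$ with $w$ analytic (Lemma \ref{lem:data}).

An \emph{analytic solution} on $[0,T]$ is a family of real measures $f_t$, with $\sup_t\int(1+|u|^2)|f_t|<\infty$, that solves \eqref{eq:CVFP} in the sense of distributions for some $P\in C([0,T];C^1(\TT^d))$. We require in addition that the $\nabla_\eta^j\hat f_k$, $j\leq2$, be continuous in $(t,\eta)$, and that $\sup_t\|\hat f_t\|_{\lambda,a}<\infty$ for some $\lambda,a>0$. The supremum of such $T$ is the \emph{lifespan} $T^*(f_0)$. The theorems of Sections \ref{sec:local}--\ref{sec:blowup} can be summarized as follows.

\begin{thm}\label{thm:main}
There are constants $c,C>0$, depending only on $d$, with the following properties. Let $\lambda,a>0$, $\beta\geq0$, and
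\[
R=\frac{\sigma^2\lambda}{a^3}+\frac{\beta\lambda}{a}.
\]
\begin{itemize}
\item[a)] Every $f_0\in\Dd(\lambda,a)$ has a unique analytic solution, and $T^*(f_0)\geq c\min\{\lambda/a,\ a^2/\sigma^2,\ 1/\beta\}$. If $f_0$ is a smooth function with bounded derivatives, the solution is smooth in $(x,u)$ and classical.
\item[b)] If $\alpha=0$ or $d=1$, and if $R\geq C$, then $T^*(f_0)=\infty$ for every $f_0\in\Dd(\lambda,a)$. If $\alpha=1$ and $\sigma\neq0$, the same is true provided that
\begin{equation}\label{eq:alpha1}
\sigma^2\geq C_K\,(a^3/\lambda+\beta a^2),
\end{equation}
where $K$ is any upper bound for $1+\beta^3/\sigma^2$ and $C_K$ depends only on $d$ and $K$.
\item[c)] If $R\leq c$, there is a positive, real analytic probability density $f_0\in\Dd(\lambda,a)$ such that $T^*(f_0)\leq9\lambda/a$ and $\|\nabla_x^2P(t)\|_\infty\to\infty$ as $t\uparrow T^*(f_0)$.
\end{itemize}
\end{thm}

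Thus, when $\alpha=0$ or $d=1$, the shortest lifespan in $\Dd(\lambda,a)$ is infinite for $R\geq C$ and is comparable to $\lambda/a$ for $R\leq c$. Both the threshold and the lifespan are sharp up to constants. For all $d$, $\alpha$ and $\beta\geq0$, each given analytic datum has a global solution as soon as the noise is strong enough. On the other hand, no fixed noise gives global analytic solutions for all analytic data. Parts a) and c) also hold for $\beta<0$, with $|\beta|$ in place of $\beta$.

The consequence for the process is the following. Here and below, $\theta(t)=\sigma^2\int_0^te^{-2\beta s}ds$.

\begin{corollary}\label{cor:SDE}
Let $f_0\in\Dd(\lambda,a)$ be a probability measure. Then \eqref{eq:SDE} has a strong solution on $[0,T^*(f_0))$, and $(X_t,U_t)$ has law $f_t$. Under the assumptions of Theorem \ref{thm:main} b), this solution is global. If moreover $\sigma\neq0$, the density of $(X_t,U_t/\sqrt{\theta(t)})$ converges uniformly to $(2\pi)^{-d/2}e^{-|u|^2/2}$ as $t\to\infty$, exponentially fast when $\beta>0$.
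\end{corollary}

Two questions are not settled here. For $\alpha=1$ and $d\geq2$ we do not describe the whole range of parameters. If $\sigma=0$, the monokinetic solutions are then those of the incompressible Euler equations, whatever $\beta$ is, so friction alone should not be expected to suffice. Also, uniqueness and blow-up refer to analytic solutions, and we do not know whether a weaker solution continues past $T^*$.

The proofs are fixed point arguments in weighted Wiener algebras, a setting that we take from the work of Duchon and Robert \cite{DR} on vortex sheets. For a short time, the lost derivative is paid for by a decreasing radius of analyticity, as in \cite{Gr,JN,BFJJ}. If $R$ is large, this lasts long enough for the noise to make the velocities nearly Gaussian. From then on we use a weight that gains a full derivative without shrinking the radius. It is the exponential of a norm with a cross term between the two Fourier variables. This combines the hypocoercive functionals of H\'erau and Villani \cite{He,Vi} with exponential multipliers like those of Morimoto and Xu \cite{MX}. The linearized pressure is controlled by a Volterra equation, as in the theory of Landau damping \cite{MV}. Finally, the singular solutions are obtained by prescribing the unstable modes at the final time, an idea that comes from \cite{DR} and from Caflisch and Orellana \cite{CO}.

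\medskip

Subsection \ref{sec:fourier} rewrites the problem in Fourier variables. Sections \ref{sec:local}, \ref{sec:global} and \ref{sec:blowup} treat local well-posedness, global existence and blow-up in these variables. Section \ref{sec:SDE} returns to measures and to the process, and completes the proofs of the two statements above. The Appendix contains three auxiliary lemmas.

\medskip

The following conventions apply throughout.
\begin{itemize}
\item $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. We write $\jb y=(1+|y|^2)^{1/2}$ and $\hat k=k/|k|$.
\item Families $\phi=(\phi_k(t,\eta))_k$ are always assumed to have continuous $\eta$-derivatives up to order two. We write $\one$ for the family $\one_k=\delta_{k0}$.
\item If $d=1$, the current is constant in $x$ and hence zero, so $\alpha$ plays no role. We then set $\alpha=0$.
\end{itemize}

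\subsection{The model in Fourier variables}\label{sec:fourier}

If $F=\sum_lF_le^{il\cdot x}$, the Fokker--Planck equation for $\phi=\hat f$ reads
\begin{equation}\label{eq:FT}
\partial_t\phi_k+(\beta\eta-k)\cdot\nabla\phi_k+\frac{\sigma^2}{2}|\eta|^2\phi_k=-i\sum_l(\eta\cdot F_l)\,\phi_{k-l}.
\end{equation}
Let $\eta(s)$ be the \emph{characteristic} through $(t,\eta)$, that is, the solution of $\eta'=\beta\eta-k$ with $\eta(t)=\eta$. The left side of \eqref{eq:FT} has the propagator
\[
(S_{t,s}g)_k(\eta)=e^{-q/2}g_k(\eta(s)),\qquad q=\sigma^2\int_s^t|\eta(r)|^2dr .
\]
For a family $\phi$, define $F_0[\phi]=0$ and, for $l\neq0$,
\[
P_l[\phi]=\partial_{\hat l}^2\phi_l(0),\qquad F_l[\phi]=-il\,P_l[\phi]+i\alpha\beta\nabla\phi_l(0).
\]
Given an initial time $t_0$, set
\[
\Nn(\phi,\psi)_k=-i\sum_{l\neq0}(\eta\cdot F_l[\phi])\,\psi_{k-l},\qquad
B(\phi,\psi)(t)=\int_{t_0}^tS_{t,s}\,\Nn(\phi(s),\psi(s))\,ds .
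\]
We say that $h$ is \emph{neutral} if $h_k(0)=0$ and $k\cdot\nabla h_k(0)=0$ for all $k$, and $\nabla h_0(0)=0$. Thus $\hat f_0-\one$ is neutral for admissible $f_0$. We say that $G$ is \emph{flat} if $G_k(0)=0$ and $\nabla G_k(0)=0$ for all $k$. Note that $\Nn(h,h')$ is flat when $h'$ is neutral. A \emph{Fourier solution} on $[t_0,T]$ is a family $\phi$, bounded in some norm $\|\cdot\|_{\lambda,a}$, such that $\phi-\one$ is neutral and
\begin{equation}\label{eq:mild}
\phi(t)=S_{t,t_0}\phi(t_0)+B(\phi,\phi)(t).
\end{equation}

A Fourier solution $\bar\phi$ carried by the mode $k=0$ is called \emph{homogeneous}. The main example is the Maxwellian $M_k(t,\eta)=\delta_{k0}\,e^{-\theta(t)|\eta|^2/2}$. Since $F[\bar\phi]=0$, the family $\phi=\bar\phi+h$ satisfies \eqref{eq:mild} if and only if
\begin{equation}\label{eq:h}
h=S_{t,t_0}h(t_0)+\Ll h+B(h,h),\qquad\text{where }\Ll h=B(h,\bar\phi).
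\end{equation}

\begin{lemma}\label{lem:neutral}
\begin{itemize}
\item[a)] The Fourier transform of an analytic solution with admissible datum is a Fourier solution.
\item[b)] If $g$ is neutral and $G$ is flat, the linear equation
\[
h(t)=S_{t,t_0}g+\Ll h(t)+\int_{t_0}^tS_{t,s}G(s)\,ds
\]
has a unique solution, and this solution is neutral.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $\phi_k(t,0)=\delta_{k0}$. Evaluating \eqref{eq:FT} and its gradient at $\eta=0$ gives
\[
k\cdot\nabla\phi_k(0)=0,\qquad(\partial_t+\beta)\nabla\phi_k(0)=\nabla^2\phi_k(0)k-iF_k,\qquad F_k=-ikP_k+i\alpha\beta\nabla\phi_k(0).
\]
For $k=0$ it follows that $\nabla\phi_0(0)$ remains zero. For $k\neq0$, the scalar product with $k$ gives $P_k=P_k[\phi]$. Hence $F=F[\phi]$, and \eqref{eq:mild} follows by integration along characteristics.

b) The term $(\Ll h)_k$ depends only on $P_k[h]$ and $\nabla h_k(t,0)$. These quantities solve a linear Volterra system with a continuous kernel, which gives existence and uniqueness. The computation made in a) now yields
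\[
\partial_th_k(0)=k\cdot\nabla h_k(0),\qquad
\big(\partial_t+(1-\alpha)\beta\big)\,k\cdot\nabla h_k(0)=0,\qquad(\partial_t+\beta)\nabla h_0(0)=0 .
\]
So $h$ remains neutral.
\end{proof}

We shall invert the linear part of \eqref{eq:h} and then use the following form of the contraction principle.
\begin{itemize}
\item[(FP)] If $\mathcal B$ is a bounded bilinear map on a Banach space and $8\|\mathcal B\|\|h^0\|\leq1$, then $h=h^0+\mathcal B(h,h)$ has a unique solution with $\|h\|\leq2\|h^0\|$.
\end{itemize}

\section{Local analytic well-posedness in arbitrary dimension}\label{sec:local}

\subsection{Weighted analytic spaces}

Consider, on a time interval, a velocity scale $v(t)>0$ and two continuous weights $\Gamma(t,k,\eta)\geq1$ and $\Phi(t,k,\eta)$. Put
\begin{gather*}
[h]_k=\sup_{t,\eta}\ \Gamma e^{\Phi}\,|h_k(t)|_{v(t)}(\eta),\qquad\|h\|=\sum_k[h]_k,\\
\{h\}_k=\sup_t\ (\Gamma e^\Phi)(t,k,0)\,\big(v^{-2}|P_k[h]|+\alpha v^{-1}|\nabla h_k(t,0)|\big)\leq[h]_k\qquad(k\neq0).
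\end{gather*}
The neutral families with $\|h\|<\infty$ form a Banach space. For a family $g$ given at a single time $t$, we write $[g]_{k,t}$ and $\|g\|_t$ for the same quantities without the supremum in time. We always assume that, for $s\leq t$ and $l\neq0$,
\begin{equation}\label{eq:struct}
\theta(t)\leq v(t)^2,\qquad\varrho:=e^{-\beta(t-s)}\frac{v(s)}{v(t)}\leq1,\qquad
\Phi(t,k,\eta)\leq\Phi(t,l,0)+\Phi(t,k-l,\eta).
\end{equation}

\begin{lemma}\label{lem:pointwise}
Under \eqref{eq:struct},
\begin{align}
|(S_{t,s}g)_k|_{v(t)}(\eta)&\leq Ce^{-q/4}\,\big(|g_k|+\varrho\,|g_k|_{v(s)}\big)(\eta(s)),\label{eq:S}\\
e^{\Phi}\,|\Nn(h,h')_k|_v&\leq C\sum_{l\neq0}\frac{v|l|+\alpha|\beta|}{\Gamma(t,l,0)}\ \frac{1+v|\eta|}{\Gamma(t,k-l,\eta)}\ \{h\}_l\,[h']_{k-l}.\label{eq:N}
\end{align}
\end{lemma}

\begin{proof}
The $\eta$-derivative of $\eta(r)$ is $e^{-\beta(t-r)}$. Hence $|\nabla^2q|=2\theta(t-s)$ and, by Cauchy--Schwarz, $|\nabla q|^2\leq4\theta(t-s)\,q$. Since $\theta(t-s)\leq v(t)^2$, we get $|e^{-q/2}|_{v(t)}\leq Ce^{-q/4}$, and Leibniz' rule gives \eqref{eq:S}. Inequality \eqref{eq:N} follows from the definition of $F_l$, the last condition in \eqref{eq:struct}, and the bound $|\eta\psi|_v\leq Cv^{-1}(1+v|\eta|)|\psi|_v$.
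\end{proof}

Our first choice of weights depends on $T,v_0,\lambda_0,\lambda_1>0$. On $[0,T]$, let
\[
v(t)=v_0e^{-\beta t},\qquad z(t)=\int_0^tv,\qquad Z=z(T),
\]
and assume that
\begin{equation}\label{eq:shortcond}
\theta\leq v^2\text{ on }[0,T],\qquad\lambda_0\geq\lambda_1\geq Z/2,\qquad\alpha|\beta|T\leq1 .
\end{equation}
The \emph{short range} weights are
\begin{equation}\label{eq:short}
\Gamma=1+\lambda_1|k|+v|\eta|,\qquad
\Phi=\Big(\lambda_0-\lambda_1\frac zZ\Big)|k|+\frac16\jb{\sqrt\theta\,\eta}-\frac1{24}\Big(1+\frac zZ\Big)v|\eta| .
\end{equation}
They satisfy \eqref{eq:struct} with $\varrho=1$. The negative term in $\Phi$ allows data that have no regularity in $u$. The middle term records the smoothing produced by the noise, which will be needed in Section \ref{sec:global}.

\subsection{Main result}

\begin{thm}\label{thm:local}
Let $\beta\in\RR$. There are constants $n_0$, $c$ and $C$ with the following property. Let $f_0\in\Dd(\lambda,a)$, $n\geq n_0$ and $T>0$ satisfy
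\begin{equation}\label{eq:localcond}
\sigma^2\int_0^Te^{2\beta t}dt\leq n^2a^2,\qquad na\int_0^Te^{-\beta t}dt\leq c\lambda,\qquad\alpha|\beta|T\leq c .
\end{equation}
Then there is a Fourier solution $\phi$ on $[0,T]$ with $\phi(0)=\hat f_0$. It satisfies $\|\phi-M\|\leq C/n$ for the short range weights with $v_0=na$, $\lambda_0=\lambda/2$ and $\lambda_1=\lambda/4$.

Moreover, on any interval, two Fourier solutions with the same initial value coincide.
\end{thm}

\subsection{Estimates for the linear equation}

\begin{lemma}\label{lem:short}
For the short range weights,
\[
[S_{t,0}g]_k\leq C[g]_{k,0},\qquad
[B(h,h')]_k\leq C\epsilon\sum_{l\neq0}\{h\}_l\,[h']_{k-l},\qquad\text{where }\epsilon=\frac Z{\lambda_1}+\alpha|\beta|T .
\]
\end{lemma}

\begin{proof}
Along a characteristic, $(v\eta)'=-vk$ and $(\theta|\eta|^2)'=\sigma^2|\eta|^2-2\theta\,\eta\cdot k$. Hence
\[
\frac{d\Phi}{dt}\leq\frac{\sigma^2}{12}|\eta|^2+\Big(\frac16+\frac1{12}\Big)v|k|-\frac vZ\Big(\lambda_1|k|+\frac{v|\eta|}{24}\Big)
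\leq\frac{\sigma^2}{4}|\eta|^2-\frac{v}{24Z}(\Gamma-1),
\]
where we used $Z\leq2\lambda_1$. For the same reason, $|d\Gamma/dt|\leq v|k|\leq2\Gamma v/Z$. Set $I=\int_s^t\Gamma v/Z$, the integral being taken along the characteristic. Then
\[
e^{\Phi(t)-q/4}\leq Ce^{\Phi(s)-I/24},\qquad\Gamma(t)\leq(1+2I)\,\Gamma(s),
\]
and \eqref{eq:S} gives
\begin{equation}\label{eq:shortS}
\big(\Gamma e^\Phi|(S_{t,s}g)_k|_v\big)(t,\eta)\leq Ce^{-I/48}\,\big(\Gamma e^\Phi|g_k|_v\big)(s,\eta(s)).
\end{equation}
The first claim is the case $s=0$.

If $\alpha=1$, then $|\beta|T\leq1$ and $v/Z\geq c/T$. In all cases, therefore, \eqref{eq:N} gives
\[
e^\Phi|\Nn(h,h')_k|_v\leq C\epsilon\,\frac vZ\sum_{l\neq0}\{h\}_l[h']_{k-l}.
\]
Insert this in \eqref{eq:shortS} and integrate in $s$. Since $\partial_sI=-\Gamma(s)v(s)/Z$, we have $\int_0^te^{-I/48}\,\Gamma(s)v(s)Z^{-1}ds\leq48$, and the second claim follows.
\end{proof}

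\subsection{Proof of Theorem \ref{thm:local}}

Since $\theta(t)e^{2\beta t}=\sigma^2\int_0^te^{2\beta s}ds$, the conditions \eqref{eq:localcond} imply \eqref{eq:shortcond} and $\epsilon\leq5c$. Take $\bar\phi=M=S_{t,0}\one$. By Lemma \ref{lem:short}, $\|M\|\leq C$. So $\|\Ll\|\leq1/2$ and $\|B\|\leq1$ if $c$ is small.

Let $g=\hat f_0-\one$ and $c_k=\sup_\eta e^{-a|\eta|}|\hat f_{0,k}|_a$, so that $\sum_ke^{\lambda|k|}c_k\leq2$. We have $|\nabla^jg_k|\leq c_ka^je^{a|\eta|}$ for $j=1,2$, and $g_k(0)=0$. Consequently
\[
|g_k|_{v_0}\leq\frac{c_k}{n}\,(2+v_0|\eta|)\,e^{v_0|\eta|/n}.
\]
For $n\geq48$ this gives $\|g\|_0\leq C/n$. Write \eqref{eq:h} as
\[
h=(1-\Ll)^{-1}S_{t,0}g+(1-\Ll)^{-1}B(h,h).
\]
By Lemma \ref{lem:neutral} b), both terms on the right are neutral when $h$ is. For $n\geq n_0$, (FP) provides a neutral solution with $\|h\|\leq C/n$. Since $\Phi\geq\lambda|k|/4-v|\eta|/12$, the family $M+h$ is a Fourier solution.

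For uniqueness, let $\phi$ and $\psi$ be Fourier solutions that agree at $t=0$ and are bounded in $\|\cdot\|_{\lambda,a}$. Use the weights \eqref{eq:short} with $v_0=100a$, $\lambda_0=\lambda/2$ and $\lambda_1=\lambda/4$. For small $T$ we have $\Phi\leq1+\lambda|k|/2-2a|\eta|$, so $\|\phi\|$ and $\|\psi\|$ stay bounded as $T\to0$, while $\epsilon\to0$. From $\phi-\psi=B(\phi-\psi,\phi)+B(\psi,\phi-\psi)$ and Lemma \ref{lem:short} we get $\phi=\psi$ on $[0,T]$ for small $T$. The equation is autonomous, so the argument can be repeated with the same step $T$. \qed

\section{The case of strong noise or strong friction}\label{sec:global}

\subsection{Main result}

In this section $\beta\geq0$. We set $K=1$ if $\alpha=0$, and we fix $K\geq1+\beta^3/\sigma^2$ if $\alpha=1$. The constants $c_K$ and $C_K$ depend only on $d$ and $K$.

\begin{thm}\label{thm:global}
Let $f_0\in\Dd(\lambda,a)$. Assume either that $\alpha=0$ and $R\geq C$, or that $\alpha=1$, $\sigma\neq0$ and \eqref{eq:alpha1} holds. Then the Fourier solution $\phi$ exists for all times. If $\sigma\neq0$, there is $\varepsilon>0$ such that, as $t\to\infty$,
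\begin{equation}\label{eq:conv}
\sum_k\int_{\RR^d}\big|\phi_k-M_k\big|\big(t,\xi/\sqrt{\theta(t)}\big)\,d\xi=O\Big(\big(\sqrt{\theta(t)}\,e^{\beta t}\big)^{-\varepsilon/2}\Big).
\end{equation}
\end{thm}

If $\sigma=0$ and $\alpha=0$, then $n_0a\int_0^\infty e^{-\beta t}dt=n_0\lambda/R$. So Theorem \ref{thm:local} applies for every $T$ when $R$ is large. From now on, $\sigma\neq0$. We fix $t_1>0$ and study \eqref{eq:h} on $[t_1,\infty)$ with $\bar\phi=M$. All estimates will be uniform in $t_1$.

\subsection{A hypocoercive weight}

Take $v=\sqrt\theta$ and introduce
\[
\tau=\beta t+\tfrac12\log\theta,\qquad\xi=\sqrt\theta\,\eta,\qquad\ell=\frac{2\theta^{3/2}}{\sigma^2},\qquad\kappa=\ell k,\qquad b=\frac{2\beta\theta}{\sigma^2}\in[0,1).
\]
Families are now regarded as functions of $(\tau,\xi)$, so that $|\cdot|_v$ becomes $|\cdot|_1$ and $M_0=e^{-|\xi|^2/2}$. The time $t_1$ corresponds to $\tau_1$, and a dot denotes $d/d\tau$. From $\theta'=\sigma^2-2\beta\theta$ we get $dt/d\tau=2\theta/\sigma^2$ and, along characteristics,
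\begin{equation}\label{eq:char}
\dot\xi=\xi-\kappa,\qquad\dot\kappa=3(1-b)\kappa,\qquad\dot b=2b(1-b).
\end{equation}
For the propagator $S_{\tau,r}$ we have $q=2\int_r^\tau|\xi|^2$ and $\varrho=e^{r-\tau}$. If $b>1/2$, then $\ell>|\sigma|/(4\beta^{3/2})$. If $b\leq1/2$, then $b\leq\dot b$. Hence, for $k\neq0$,
\begin{equation}\label{eq:K}
\alpha b>\tfrac12\ \Longrightarrow\ |\kappa|\geq K^{-1/2},\qquad\qquad\alpha b\leq\dot b+K^{1/2}|\kappa| .
\end{equation}

Define
\[
\Lambda=\big(|\kappa+5\xi|^2+|\xi|^2\big)^{1/2},\qquad\mu=\Lambda^2/\jb\Lambda .
\]
At each time, $\Lambda$ is a norm of $(k,\xi)$. It equals $|\kappa|$ at $\xi=0$, and $\max(|\xi|,|\kappa|/6)\leq\Lambda\leq|\kappa|+6|\xi|$. With $y=\kappa+5\xi$ and $\gamma=3(1-b)\in[0,3]$, \eqref{eq:char} gives
\[
\frac12\frac{d}{d\tau}\Lambda^2=(\gamma-5)|y|^2+(29-5\gamma)\,y\cdot\xi+6|\xi|^2\leq-\Lambda^2+218|\xi|^2 .
\]
Therefore
\begin{equation}\label{eq:hypo}
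\frac{d}{d\tau}\jb\Lambda\leq-\mu+218|\xi|^2,\qquad\Big|\frac{d}{d\tau}\jb\Lambda\Big|\leq C\mu .
\end{equation}
The term $-\mu$ is the source of the gain of one derivative. The term $218|\xi|^2$ will be absorbed by the diffusion.

Fix $\delta=\min(1/500,\gamma_0/4)$, where $\gamma_0$ is the constant of Lemma \ref{lem:resolvent}. The \emph{long range} weights are
\[
\Gamma=\jb\Lambda,\qquad\Phi=\delta\jb\Lambda+\varepsilon(\tau-\tau_1)\,1_{\{k\neq0\}} .
\]
They satisfy \eqref{eq:struct}. We choose $\varepsilon\in(0,1]$ so small that $\varepsilon\leq\delta\mu/2$ whenever $k\neq0$. This is possible because $\Lambda\geq\ell(t_1)$ for such $k$. One more upper bound on $\varepsilon$ is imposed in the proof of Lemma \ref{lem:linear}, and no constant depends on $\varepsilon$.

By \eqref{eq:hypo}, $\dot\Phi\leq\frac12|\xi|^2-\frac\delta2\mu$ along characteristics, and $\Gamma(\tau)\leq(1+CI)\Gamma(r)$ with $I=\int_r^\tau\mu$. Thus \eqref{eq:S} gives
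\begin{equation}\label{eq:longS}
\big(\Gamma e^\Phi|(S_{\tau,r}g)_k|_1\big)(\tau,\xi)\leq Ce^{-\delta I/4}\,\Big(\Gamma e^\Phi\big(|g_k|+e^{r-\tau}|g_k|_1\big)\Big)(r,\xi(r)).
\end{equation}
For $k\neq0$, write $Q=\partial_{\hat k}^2h_k(\tau,0)$ and $J=\nabla_\xi h_k(\tau,0)$. Then
\begin{equation}\label{eq:L}
(\Ll h)_k(\tau,\xi)=\int_{\tau_1}^\tau\Kk(\tau,r,\xi)\cdot\big(-\kappa Q+\alpha bJ\big)(r)\,dr,\qquad
\Kk(\tau,r,\cdot)=S_{\tau,r}\big[\xi e^{-|\xi|^2/2}\big].
\end{equation}
Moreover $\{h\}_k=\sup_\tau\omega\,(|Q|+\alpha|J|)$, where $\omega(\tau)=\jb\kappa e^{\delta\jb\kappa+\varepsilon(\tau-\tau_1)}$.

\begin{lemma}\label{lem:long}
For the long range weights:
\begin{itemize}
\item[a)] $[S_{\tau,\tau_1}g]_k\leq C[g]_{k,t_1}$.
\item[b)] If $h'$ is neutral, then $\|B(h,h')\|\leq C\|h\|\,\|h'\|$.
\item[c)] $[\Ll h]_k\leq C_K\{h\}_k$. If the integral in \eqref{eq:L} is restricted to $r\leq\tau_*$, then the supremum in $\{h\}_k$ may be restricted in the same way.
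\end{itemize}
\end{lemma}

\begin{proof}
Part a) is contained in \eqref{eq:longS}. For the other two, we first show that
\begin{equation}\label{eq:claim}
e^\Phi|G_k|_1\leq A\quad\text{and}\quad e^\Phi|G_k|\leq A(\Lambda^2+\dot b)\qquad\Longrightarrow\qquad
\Big[\int_{\tau_1}^\tau S_{\tau,r}G(r)\,dr\Big]_k\leq CA .
\end{equation}
We have $\Gamma\leq1+\mu$, $\Gamma\min(1,\Lambda^2)\leq2\mu$ and $0\leq\dot b\leq1$. By \eqref{eq:longS}, the weighted integrand is at most
\[
CAe^{-\delta I/4}\,\Gamma\big(\min(1,\Lambda^2)+\dot b+e^{r-\tau}\big)\leq CAe^{-\delta I/4}\big(\mu+\dot b+e^{r-\tau}\big),
\]
where $\Gamma,\Lambda,\mu,\dot b$ are evaluated at time $r$. The integral of the right side is at most $CA$, because $\partial_rI=-\mu$ and $\int\dot b\leq1$. This proves \eqref{eq:claim}.

b) The source is $G=(2\theta/\sigma^2)\Nn(h,h')$, and $(2\theta/\sigma^2)(v|l|+\alpha\beta)=\ell|l|+\alpha b\leq2\Gamma(\tau,l,0)$. So \eqref{eq:N} gives
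\[
e^\Phi|G_k|_1\leq A:=C\sum_l[h]_l[h']_{k-l}.
\]
This contains the second hypothesis of \eqref{eq:claim} where $\Lambda\geq1$. Where $\Lambda\leq1$, the value of $\Phi$ exceeds $\inf_\xi\Phi$ by at most $1$. Since $G$ is flat, Taylor's formula then gives $e^\Phi|G_k|\leq CA|\xi|^2\leq CA\Lambda^2$. Apply \eqref{eq:claim} and sum over $k$.

c) The source is $G_k=\xi\cdot(-\kappa Q+\alpha bJ)e^{-|\xi|^2/2}$, and $e^\Phi\leq C\omega\jb\kappa^{-1}e^{|\xi|}$. Hence $e^\Phi|G_k|_1\leq C\{h\}_k$ and, by \eqref{eq:K},
\[
e^\Phi|G_k|\leq C\{h\}_k\,|\xi|e^{-|\xi|^2/4}\,(|\kappa|+\alpha b)\leq C_K\{h\}_k\,(\Lambda^2+\dot b).
\]
Apply \eqref{eq:claim} to $G$, or to $G\,1_{\{r\leq\tau_*\}}$.
\end{proof}

\subsection{The linearized equation}

The operator $\Ll$ is no longer small. Its inversion rests on the stability of the Maxwellian.

\begin{lemma}\label{lem:linear}
If $h=H+\Ll h$ and $h$ is neutral, then $[h]_k\leq C_K[H]_k$ for every $k$.
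\end{lemma}

\begin{proof}
For $k=0$ we have $h_0=H_0$. Let $k\neq0$ and $[H]_k\leq1$. By Lemma \ref{lem:long} c), it suffices to prove that $\{h\}_k\leq C_K$. Let $L\geq4/\delta$ be a large number, to be fixed in Step 2 in terms of $d$ alone. Let $\tau_*\in[\tau_1,\infty]$ be the first time at which the nondecreasing function $|\kappa|$ is at least $L$.

\medskip
\noindent\emph{Step 1: an energy estimate for $\tau<\tau_*$.} In this step, constants may depend on $L$. Let $\nu$ be the standard Gaussian measure on $\RR^d$, and let $\|\cdot\|_2$ be the norm of $L^2(\nu)$. By \eqref{eq:L}, $(\Ll h)_k(\tau,\cdot)$ is the Fourier transform of $g(\tau,w)\nu(dw)$, where $g(\tau_1)=0$ and
\begin{equation}\label{eq:g}
\partial_\tau g+i(\kappa\cdot w)g-\Delta g+w\cdot\nabla g=iw\cdot(-\kappa Q+\alpha bJ).
\end{equation}
The kernel $\Kk$ is the product of $e^{-|\xi|^2/2}$, an affine function, and the exponential of a real affine function. So $g$ is a superposition of affine functions times plane waves, which justifies the computations below.

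Write $w=w_1\hat k+w'$ with $w'\perp k$. Let $g_2$ be the component of $g$ orthogonal to the affine functions, and put
\[
\mathsf p=\int w'g\,d\nu,\qquad\mathsf s=\int w_1w'g\,d\nu,\qquad\mathsf H=|H_k|_1(\tau,0)\leq e^{-\varepsilon(\tau-\tau_1)}.
\]
Since $h$ is neutral and $\Ll h=h-H$, we have $J\perp k$ and
\[
\Big|\int g\,d\nu\Big|+\Big|\int w_1g\,d\nu\Big|+|\mathsf p-iJ|\leq C\mathsf H,\qquad|Q|+|J|\leq C(\mathsf H+\|g\|_2).
\]
In particular $\|g\|_2\leq|\mathsf p|+\|g_2\|_2+C\mathsf H$. The Hermite expansion gives $\|\nabla g\|_2^2\geq|\mathsf p|^2+2\|g_2\|_2^2$. Testing \eqref{eq:g} against $\bar g$, we obtain
\[
\frac12\frac d{d\tau}\|g\|_2^2\leq-(1-\alpha b)|\mathsf p|^2-2\|g_2\|_2^2+C\mathsf H(\mathsf H+\|g\|_2).
\]
Testing against $w'$ and $w_1w'$, and writing $w_1^2w'=w'+(w_1^2-1)w'$, we get
\[
|\dot{\mathsf p}|\leq C(\mathsf H+\|g\|_2),\qquad\big|\dot{\mathsf s}+i|\kappa|\mathsf p\big|+|\mathsf s|\leq C\|g_2\|_2 .
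\]
For small $\epsilon_1>0$, the functional $\mathcal E=\frac12\|g\|_2^2+\epsilon_1\operatorname{Im}(\mathsf s\cdot\bar{\mathsf p})$ is comparable to $\|g\|_2^2$, and
\[
\dot{\mathcal E}\leq-\big(1-\alpha b+\epsilon_1|\kappa|\big)|\mathsf p|^2-2\|g_2\|_2^2+C\big(\epsilon_1\|g_2\|_2+\mathsf H\big)\big(\mathsf H+\|g\|_2\big).
\]
By \eqref{eq:K}, $1-\alpha b+\epsilon_1|\kappa|\geq\epsilon_1K^{-1/2}$. Take for $\epsilon_1$ a small multiple of $K^{-1/2}$. Young's inequality then gives $\dot{\mathcal E}\leq-c_K\mathcal E+C_K\mathsf H^2$. We require that $4\varepsilon\leq c_K$. It follows that $\|g\|_2\leq C_Ke^{-\varepsilon(\tau-\tau_1)}$, and hence
\begin{equation}\label{eq:low}
\omega\,(|Q|+\alpha|J|)\leq C_{K,L}\qquad\text{for }\tau_1\leq\tau<\tau_* .
\end{equation}

\medskip
\noindent\emph{Step 2: a Volterra equation for $\tau\geq\tau_*$.} In this step, $C$ and $c$ depend neither on $L$ nor on $K$. Add to $H$ the part of \eqref{eq:L} that comes from $r\leq\tau_*$, and call the sum $H'$. By \eqref{eq:low} and Lemma \ref{lem:long} c), $[H']_k\leq C_{K,L}$.

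For $\tau_*\leq r\leq\tau$, put $y=\int_r^\tau|\kappa|$. In this range $\mu\geq c|\kappa|$, and $\dot\omega/\omega\leq4+3\delta|\kappa|\leq4\delta|\kappa|$. Using \eqref{eq:longS}, we find
\begin{equation}\label{eq:kernel}
\frac{\omega(\tau)}{\omega(r)}\,|\Kk(\tau,r,\cdot)|_1(0)\leq Ce^{-cy},\qquad\frac{\omega(\tau)}{\omega(r)}\leq e^{4\delta y}.
\end{equation}
We compare $\Kk$ with
\[
\Kk^0(y,\xi)=(\xi+y\hat k)\,e^{-|\xi+y\hat k|^2/2},
\]
which also satisfies the first bound in \eqref{eq:kernel}. By \eqref{eq:char},
\[
\xi(r)=e^{r-\tau}\xi+\hat k\int_r^\tau e^{r-r'}|\kappa(r')|\,dr' .
\]
If $y\leq y_0$, then $\tau-r\leq y_0/L$. So, as $L\to\infty$, the affine map $\xi\mapsto\xi(r)$ approaches $\xi\mapsto\xi+y\hat k$, and the coefficients of the polynomial $q$ tend to zero. Both limits are uniform for $y\leq y_0$. Together with the exponential bounds for $y>y_0$, this shows that
\begin{equation}\label{eq:frozen}
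\int_{\tau_*}^\tau\frac{\omega(\tau)}{\omega(r)}\,|\Kk-\Kk^0|_1(0)\,|\kappa(r)|\,dr\leq o_L,
\end{equation}
where $o_L\geq1/L$ depends only on $d$ and $L$, and tends to zero as $L\to\infty$.

Fix a finite $\tau^*>\tau_*$, and let $\mathsf S$ be the supremum of $\omega(|Q|+\alpha|J|)$ on $[\tau_*,\tau^*]$, which is finite. Apply $(1+\partial_{\hat k})^2$ at $\xi=0$ to the equation for $h_k$. Because $h$ is neutral, the left side is exactly $Q$. Because $\alpha b\leq|\kappa|/L$, the terms that contain $J$ contribute at most $C\mathsf S/(L\omega)$. Hence, by \eqref{eq:frozen},
\[
Q(\tau)+\int_{\tau_*}^\tau\mathsf k(y)\,Q(r)\,|\kappa(r)|\,dr=E(\tau),\qquad\omega|E|\leq C_{K,L}+Co_L\mathsf S,
\]
with $\mathsf k(y)=(1+\partial_y)^2(ye^{-y^2/2})$. In the variable $\int_{\tau_*}^\tau|\kappa|$, this is a convolution equation. Lemma \ref{lem:resolvent} and the second bound in \eqref{eq:kernel} give $\sup\omega|Q|\leq C\sup\omega|E|$.

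Next, take the gradient at $\xi=0$ of the equation for $h_k$. By \eqref{eq:kernel},
\[
\omega|J|\leq C_{K,L}+C\sup\omega|Q|+C\mathsf S/L .
\]
Altogether, $\mathsf S\leq C_{K,L}+Co_L\mathsf S$. We fix $L$ so that $Co_L\leq1/2$, and let $\tau^*\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Let $n\geq n_0$ be a large number, to be chosen in terms of $d$ and $K$. Define $t_1$ by $\sigma^2\int_0^{t_1}e^{2\beta t}dt=n^2a^2$. Then $t_1\leq n^2a^2/\sigma^2$, so
\[
Z=na\int_0^{t_1}e^{-\beta t}dt\leq n^3a\min\Big\{\frac{a^2}{\sigma^2},\frac1\beta\Big\}\leq\frac{2n^3\lambda}{R},\qquad
\alpha\beta t_1\leq\frac{n^2\alpha\beta a^2}{\sigma^2}.
\]
If the constant in the hypothesis is large enough in terms of $n$, then \eqref{eq:localcond} holds with $T=t_1$. Theorem \ref{thm:local} gives a solution $M+h$ on $[0,t_1]$, with $\|h\|\leq C/n$ for the short range weights.

We compare the two sets of weights at time $t_1$. The velocity scales agree, since $nae^{-\beta t_1}=\sqrt{\theta(t_1)}$. The short range weight $\Gamma e^\Phi$ is at least $e^{\lambda|k|/4+|\xi|/12}$. The long range weight is at most $Ce^{2\delta\Lambda}\leq Ce^{2\delta\ell|k|+12\delta|\xi|}$, and
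\[
\ell(t_1)=2\sqrt{\theta(t_1)}\int_0^{t_1}e^{-2\beta t}dt\leq2Z\leq\lambda .
\]
As $\delta\leq1/500$, it follows that $\|h(t_1)\|_{t_1}\leq C/n$ for the long range weights.

On $[t_1,\infty)$, write \eqref{eq:h} as $h=h^0+\mathcal B(h,h)$. Here $h^0$ and $\mathcal B(h,h')$ are the solutions given by Lemma \ref{lem:neutral} b) with $(g,G)=(h(t_1),0)$ and $(g,G)=(0,\Nn(h,h'))$ respectively. By Lemmas \ref{lem:long} and \ref{lem:linear}, $\|h^0\|\leq C_K/n$, and $\|\mathcal B\|\leq C_K$ on neutral families. For $n$ large, (FP) gives a neutral solution with $\|h\|\leq1$. Since $\Phi\geq\delta\ell(t_1)|k|/6$, the two pieces together form a Fourier solution on every interval $[0,T]$.

It remains to prove \eqref{eq:conv}. For $k\neq0$ we have $|h_k|\leq[h]_k\,e^{-\delta|\xi|-\varepsilon(\tau-\tau_1)}$. For $k=0$, the characteristics are $\xi(r)=e^{r-\tau}\xi$. The source $G_0$ of the equation for $h_0$ involves only nonzero modes of $h$, so $|\nabla^2G_0(r)|\leq Ce^{-\varepsilon(r-\tau_1)}$. Both $G_0$ and $h_0(\tau_1)$ vanish to second order at $\xi=0$. Hence \eqref{eq:h} gives
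\[
|h_0(\tau,\xi)|\leq C|\xi|^2\Big(e^{2(\tau_1-\tau)}+\int_{\tau_1}^\tau e^{2(r-\tau)-\varepsilon(r-\tau_1)}dr\Big)\leq C|\xi|^2e^{-\varepsilon(\tau-\tau_1)}.
\]
Take the geometric mean of this bound and $|h_0|\leq e^{-\delta|\xi|}$, and integrate in $\xi$. Since $e^\tau=\sqrt\theta\,e^{\beta t}$, we obtain \eqref{eq:conv}. \qed

\section{The case of weak noise and weak friction}\label{sec:blowup}

\subsection{Main result}

When $R$ is small, the pressure can reach any small profile in the Wiener version of $C^1$, starting from analytic data.

\begin{thm}\label{thm:blowup}
Let $\beta\in\RR$ and $\sigma^2\lambda/a^3+|\beta|\lambda/a\leq c$. There is $T\in[7\lambda/a,9\lambda/a]$ with the following property. Let $\Pi=\sum_{k\neq0}\Pi_ke^{ikx}$ be any real function on $\TT$ such that
\[
\sum_k(1+\lambda|k|)\,|\Pi_k|\leq ca^2 .
\]
Then there is a positive, real analytic probability density $f_0\in\Dd(\lambda,a)$ whose Fourier solution exists on every compact subinterval of $[0,T)$, and whose pressure converges to $\Pi(x_1)$ in $C^1(\TT^d)$ as $t\uparrow T$.
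\end{thm}

We first treat $d=1$, where $\alpha=0$. Let $v_0=a/4$, and define $T$ by $Z=v_0\int_0^Te^{-\beta t}dt=2\lambda$. If $c$ is small, $T$ exists and lies in the stated interval. We use the short range weights with $\lambda_0=\lambda_1=\lambda$, and the variables $z$ and $\xi=v\eta$.

Let $p\in(0,1/4)$ be a small absolute constant, to be fixed in Lemma \ref{lem:BVP}. The function
\[
\vartheta=\theta/v^2=\sigma^2v_0^{-2}\int_0^te^{2\beta s}ds
\]
is nondecreasing. We take $c$ so small that $\vartheta\leq p$ on $[0,T]$. Then \eqref{eq:shortcond} holds.

Let $\mathsf G$ be the centered Gaussian density with variance $pv_0^2$. We look for a datum made of three beams,
\begin{equation}\label{eq:beams}
f_0(x,u)=\big(1-A(x)\big)\frac{\mathsf G(u-v_0)+\mathsf G(u+v_0)}{2}+A(x)\,\mathsf G(u),\qquad A(x)=p+\sum_{k\neq0}A_ke^{ikx}.
\end{equation}
For $A\equiv p$, it generates the homogeneous solution
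\[
\bar\phi_0(z,\xi)=e^{-(p+\vartheta(z))\xi^2/2}\big(\cos\xi+p(1-\cos\xi)\big),
\]
and $\|\bar\phi\|\leq C$ by Lemma \ref{lem:short}. In general $\hat f_0=\bar\phi(0)+h(0)$, with $h_0(0)=0$ and
\[
h_k(0)=A_k\chi\quad(k\neq0),\qquad\chi(\xi)=e^{-p\xi^2/2}(1-\cos\xi).
\]
This family is neutral. The $A_k$ are unknowns, which will be determined by the final pressure.

\subsection{The linearized equation}

Write $Q_k=\partial_\xi^2h_k(z,0)=P_k[h]/v^2$.

\begin{lemma}\label{lem:BVP}
If $p$ is small enough, the following holds. Given $k\neq0$, a complex number $Q^*$, and $H$ with $[H]_k<\infty$, there is a unique pair $(A_k,h_k)$ such that
\[
h_k=A_kS_{z,0}\chi+(\Ll h)_k+H_k,\qquad Q_k(Z)=Q^* .
\]
It satisfies
\[
e^{\lambda|k|}|A_k|+[h]_k\leq C\big((1+\lambda|k|)|Q^*|+[H]_k\big).
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Put $\zeta=|k|z\in[0,Y]$, where $Y=2\lambda|k|$, and let $\omega(\zeta)=e^{(Y-\zeta)/2}$. At $\xi=0$ the weight $\Gamma e^\Phi$ equals $e^{1/6}(1+\lambda|k|)\,\omega$. In the present variables,
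\begin{gather*}
S_{z,z'}g(\xi)=e^{-q/2}g\big(\xi+k(z-z')\big),\qquad q=\int_{z'}^z\big(\xi+k(z-r)\big)^2d\vartheta(r),\\
\Ll h(z)=-k\int_0^zQ(z')\,S_{z,z'}\big[\xi\bar\phi_0(z')\big]\,dz' .
\end{gather*}
Let $y=|k|(z-z')$. Since $\vartheta\leq p$, we have $|e^{-q/2}|_1(0)\leq C$ and $|e^{-q/2}-1|_1(0)\leq Cp(1+y)^2$. The Gaussian factors in $\bar\phi_0$ and $\chi$ obey the same bounds at $\xi=\pm y$. With $\psi(y)=y\cos y$, it follows that
\[
\big|\partial_\xi^2S_{z,0}\chi(0)-\cos\zeta\big|\leq Cp(1+\zeta)^2,\qquad
\big|\hat k\,\partial_\xi^2S_{z,z'}[\xi\bar\phi_0](0)-\psi''(y)\big|\leq Cp(1+y)^3 .
\]
The equation for $h$ is therefore equivalent to
\begin{equation}\label{eq:model}
Q+\psi''*Q=A\cos\zeta+E,\qquad Q(Y)=Q^*,
\end{equation}
with $E=\partial_\xi^2H(\cdot,0)+\mathcal R(A,Q)$. Here $\mathcal R$ is linear and, since $\omega(\zeta)=e^{-y/2}\omega(\zeta-y)$,
\begin{equation}\label{eq:rem}
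\sup\omega|\mathcal R(A,Q)|\leq Cp\,\big(\omega(0)|A|+\sup\omega|Q|\big).
\end{equation}

Let us solve \eqref{eq:model} for a given $E$, and put $\mathcal E=\sup\omega|E|$. The Laplace transform of $\psi''$ is $s^2(s^2-1)(s^2+1)^{-2}-1$. The root $s=1$ of the first term is the two-stream instability. From
\[
\frac{(s^2+1)^2}{s^2(s^2-1)}=1+\frac4{s^2-1}-\frac1{s^2},\qquad\frac{s^2+1}{s(s^2-1)}=\frac{2s}{s^2-1}-\frac1s,
\]
we see that the solution of the convolution equation is
\[
Q=A(2\cosh\zeta-1)+E+(2e^\zeta-2e^{-\zeta}-\zeta)*E .
\]
Let $A'=2\int_0^Ye^{-\zeta}E\,d\zeta$, so that $|A'|\leq4\mathcal E/\omega(0)$. Then
\[
(2e^\zeta*E)(\zeta)=A'e^\zeta-2\int_\zeta^Ye^{\zeta-\zeta'}E(\zeta')\,d\zeta' .
\]
The last integral and $(2e^{-\zeta}+\zeta)*E$ are both bounded by $C\mathcal E/\omega(\zeta)$. Hence
\[
Q=(A+A')(2\cosh\zeta-1)+\tilde E,\qquad\omega|\tilde E|\leq C\mathcal E,
\]
where $\tilde E$ does not depend on $A$. Now $\frac12e^\zeta\leq2\cosh\zeta-1\leq e^\zeta$. The condition $Q(Y)=Q^*$ thus determines $A$, and $|A+A'|\leq Ce^{-Y}(|Q^*|+\mathcal E)$. We conclude that
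\[
\omega(0)|A|+\sup\omega|Q|\leq C(|Q^*|+\mathcal E).
\]

We fix $p$ so small that, by \eqref{eq:rem}, the term $\mathcal R$ can be treated by a Neumann series. This gives a unique solution, with
\[
(1+\lambda|k|)\,e^{\lambda|k|}|A|+\{h\}_k\leq C\big((1+\lambda|k|)|Q^*|+[H]_k\big).
\]
The bound on $[h]_k$ then follows from Lemma \ref{lem:short}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}

Let $h^0$ be given by Lemma \ref{lem:BVP} with $H=0$ and $Q^*=\Pi_k/v(T)^2$. Let $\mathcal B(h,h')$ be given by the same lemma with $H=B(h,h')$ and $Q^*=0$. In both cases the zero mode is taken to be $H_0$. By Lemma \ref{lem:neutral} b), these families are neutral when $h'$ is. By Lemmas \ref{lem:short} and \ref{lem:BVP}, $\|h^0\|\leq Cc$ and $\|\mathcal B\|\leq C$.

For small $c$, (FP) gives a neutral solution $h$ of \eqref{eq:h} such that
\[
h_k(0)=A_k\chi,\qquad P_k[h](T)=\Pi_k,\qquad\|h\|+\sum_{k\neq0}e^{\lambda|k|}|A_k|\leq Cc .
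\]
The fixed point equation is invariant under $h_k(\xi)\mapsto\overline{h_{-k}(-\xi)}$, so $A(x)$ is real by uniqueness. It is analytic, and $0<A<1$ if $c$ is small. Hence \eqref{eq:beams} is a positive, real analytic and admissible probability density.

The velocity marginal of $f_0$ has second moment at most $2v_0^2=a^2/8$. So the zero mode contributes at most $1+\sqrt2/4+1/8<3/2$ to $\|\hat f_0\|_{\lambda,a}$. The other modes contribute at most $Cc$. Thus $f_0\in\Dd(\lambda,a)$.

Since $\Phi\geq\frac12(Z-z)|k|-v|\eta|/12$, the family $\bar\phi+h$ is a Fourier solution on every compact subinterval of $[0,T)$. Each $P_k$ is continuous on $[0,T]$, and $\sum_k(1+\lambda|k|)\sup_t|P_k|<\infty$. Therefore $P(t)\to\Pi$ in $C^1$.

For $d\geq2$, let the data and the solution depend on $x_1$ only, and multiply them by the centered Gaussian density in $(u_2,\dots,u_d)$ with variance $pv_0^2e^{-2\beta t}+\theta(t)$ in each direction. The current vanishes identically, so this is a solution for both values of $\alpha$. The bound on $\|\hat f_0\|_{\lambda,a}$ is obtained in the same way. \qed

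\begin{remark}
Fix $\sigma$, $\beta$ and $a$, let $\lambda\to0$, and let $\Pi$ be very small with $\Pi'$ not Lipschitz. The data \eqref{eq:beams} then converge to a fixed homogeneous profile in any prescribed Gevrey norm in $x$, while their lifespans tend to zero. So, whatever the noise, the analytic norm in Theorem \ref{thm:main} a) cannot be replaced by a non-analytic Gevrey norm.
\end{remark}

\section{Solutions of the incompressible Langevin SDE}\label{sec:SDE}

It remains to show that Fourier solutions are transforms of measures, and that they come from a process.

\begin{prop}\label{prop:SDE}
Let $\phi$ be a Fourier solution on $[0,T]$ with $\phi(0)=\hat f_0$, where $f_0$ is admissible. Then $\phi=\hat f$ for an analytic solution $f$. If $f_0$ is a probability measure, $f_t$ is the law at time $t$ of a strong solution of \eqref{eq:SDE}. If $f_0$ is a smooth function with bounded derivatives, then $f$ is smooth in $(x,u)$ and is a classical solution.
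\end{prop}

\begin{proof}
The family $\overline{\phi_{-k}(t,-\eta)}$ is a Fourier solution with the same initial value, so it equals $\phi$. Hence the field $F(t,x)=\sum_lF_l[\phi(t)]e^{il\cdot x}$ is real. It is continuous in $t$, and $\sup_t\sum_le^{\lambda'|l|}|F_l|<\infty$ for some $\lambda'>0$. The equation
\begin{equation}\label{eq:linSDE}
dX_t=U_t\,dt,\qquad dU_t=\big(F(t,X_t)-\beta U_t\big)\,dt+\sigma\,dW_t
\end{equation}
has Lipschitz coefficients. Let $f_t$ be the image of $f_0$ under its transition kernel. Then $\int(1+|u|^2)|f_t|$ is bounded. By It\^o's formula, $f$ solves the Fokker--Planck equation with force $F$, and $\hat f$ is a bounded solution of \eqref{eq:FT}.

Lemma \ref{lem:linuniq}, applied to $\hat f-\phi$, gives $\hat f=\phi$. So the $x$-marginal of $f_t$ is the Lebesgue measure, and $F=-\nabla_xP+\alpha\beta V$, where $V$ is the current of $f$. Thus $f$ is an analytic solution. If $f_0$ is a probability measure, then $V(t,X_t)=\EE(U_t|X_t)$, and the strong solution of \eqref{eq:linSDE} solves \eqref{eq:SDE}.

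The noise is additive, so \eqref{eq:linSDE} generates a flow of diffeomorphisms $\Psi_t$ with Jacobian determinant $e^{-d\beta t}$. By Gronwall's lemma, the derivatives of $\Psi_t^{-1}$ of every positive order are bounded by deterministic constants. For smooth $f_0$ we have $f_t=e^{d\beta t}\,\EE[f_0\circ\Psi_t^{-1}]$. All the $(x,u)$-derivatives of this function are continuous in $(t,x,u)$, and the equation then shows that $\partial_tf$ is continuous as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:SDE}]
By Lemma \ref{lem:neutral} a) and Proposition \ref{prop:SDE}, analytic solutions and Fourier solutions are the same objects. Part a) follows from Theorem \ref{thm:local} with $n=n_0$, and part b) from Theorem \ref{thm:global}.

For part c), apply Theorem \ref{thm:blowup} with $\Pi$ a small multiple of $\sum_{j\geq1}3^{-j}\cos(2^{j+1}\pi x)$. The sequence $k^2\Pi_k$ is unbounded, so $\Pi'$ is not Lipschitz. Since $P(t)\to\Pi$ in $C^1$, we must have $\|\nabla_x^2P(t)\|_\infty\to\infty$ as $t\uparrow T$. By uniqueness, $T^*(f_0)=T$.

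The corollary follows from Proposition \ref{prop:SDE}, from \eqref{eq:conv}, and from Fourier inversion.
\end{proof}

\appendix
\section{Appendix}

\subsection{Examples of initial data}

\begin{lemma}\label{lem:data}
Let $f_0$ be admissible.
\begin{itemize}
\item[a)] If $\|\hat f_0\|_{\lambda,a_0}<\infty$ for some $a_0$, then $f_0\in\Dd(\lambda,a)$ for all large $a$.
\item[b)] Suppose that $\int(1+|u|^2)\,|\partial_{x_i}^jf_0|\leq C_0\,j!\,r^{-j}$ for all $i$ and $j$. Then $\|\hat f_0\|_{\lambda,1}<\infty$ for $\lambda<r/(2\sqrt d)$. In particular, this covers the data of \cite[Theorem 1.1]{BFJJ}, without the smallness condition.
\item[c)] If $f_0$ is the law of $(X_0,w(X_0))$ with $X_0$ uniform, then $f_0\in\Dd(\lambda,a)$ for $a\geq4\sum_ke^{\lambda|k|}|w_k|$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Each $\hat f_{0,k}$ is bounded in $C^2$. So $\sup_\eta e^{-a|\eta|}|\hat f_{0,k}|_a$ decreases to $|\hat f_{0,k}(0)|=\delta_{k0}$ as $a\to\infty$, and dominated convergence applies.

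b) We have $|k_i|^j|\hat f_{0,k}|_1\leq2C_0\,j!\,r^{-j}$. Multiply by $(r/2)^j/j!$ and sum over $j$. This gives $|\hat f_{0,k}|_1\leq4C_0e^{-r|k_i|/2}$ for each $i$.

c) Expand $e^{-i\eta\cdot w(x)}$ in a power series, and use $e^{-a|\eta|}|\eta|^j/j!\leq a^{-j}$. This gives $\|\hat f_0\|_{\lambda,a}\leq1+3\sum_{j\geq1}4^{-j}=2$.
\end{proof}

\subsection{Uniqueness for a prescribed force}

\begin{lemma}\label{lem:linuniq}
Assume that $A=\sup_t\sum_le^{\lambda|l|}|F_l(t)|<\infty$. Let $h$ solve the Duhamel form of \eqref{eq:FT} with $h(0)=0$, and assume that $\sup_{t,k,\eta}e^{-a|\eta|}|h_k|<\infty$. Then $h=0$.
\end{lemma}

\begin{proof}
Let $D=2A+(a+1)|\beta|+1$. For $t\leq t_2:=\min\{1/D,\lambda/(a+1)\}$, consider the weight
\[
\omega_k(t,\eta)=e^{-(a+1)t|k|-(a+Dt)|\eta|}.
\]
Along characteristics, $(\log\omega)'\leq-2A|\eta|$. Also, $\omega_k\leq e^{\lambda|l|}\omega_{k-l}$. The finite number $\mathsf S=\sup\omega_k|h_k|$ therefore satisfies
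\[
\mathsf S\leq\mathsf S\ \sup\int_0^tA|\eta(s)|\,e^{-2A\int_s^t|\eta|}\,ds\leq\frac{\mathsf S}{2}.
\]
So $h=0$ on $[0,t_2]$, and the argument can be repeated with the same step.
\end{proof}

\subsection{The resolvent of the Gaussian kernel}

We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}. It states that if $\mathsf k\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\tilde{\mathsf k}(s)\neq0$ for $\operatorname{Re}s\geq0$, then there is $\mathsf r\in L^1(0,\infty)$ such that the solution of $Q+\mathsf k*Q=E$ is $Q=E-\mathsf r*E$.

\begin{lemma}\label{lem:resolvent}
For $\mathsf k(y)=(1+\partial_y)^2(ye^{-y^2/2})$, the resolvent $\mathsf r$ satisfies $\int_0^\infty e^{\gamma_0y}|\mathsf r(y)|\,dy<\infty$ for some $\gamma_0>0$.
\end{lemma}

\begin{proof}
Let $\psi(y)=ye^{-y^2/2}$. Since $\psi(0)=0$ and $\psi'(0)=1$, we have $1+\tilde{\mathsf k}(s)=(1+s)^2\tilde\psi(s)$. Clearly $\tilde\psi>0$ on $[0,\infty)$.

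The function $\operatorname{Im}\tilde\psi$ is harmonic. In the quadrant $\operatorname{Re}s\geq0$, $\operatorname{Im}s\geq0$, it tends to zero at infinity, it vanishes on the real axis, and on the imaginary axis
\[
\operatorname{Im}\tilde\psi(iy)=-\sqrt{\pi/2}\ ye^{-y^2/2}<0\qquad(y>0).
\]
By the maximum principle it is negative inside the quadrant. By symmetry, $\tilde\psi$ has no zero with $\operatorname{Re}s\geq0$.

The function $1+\tilde{\mathsf k}$ is entire, and it tends to $1$ at infinity in the half-plane $\operatorname{Re}s\geq-1$. It therefore has no zero with $\operatorname{Re}s\geq-\gamma_0$, for some $\gamma_0>0$. Apply the Paley--Wiener theorem to $e^{\gamma_0y}\mathsf k(y)$.
\end{proof}

\end{document}
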